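\documentclass[oneside,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SA}{\operatorname{SA}}
\newcommand{\BVal}{\operatorname{BVal}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tC}{\widetilde C}
\newcommand{\sn}{S^{n-1}}
\newcommand{\one}{\mathbf 1}

\title{Dual Curvature Measures and Bivaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

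\begin{document}
\maketitle

\begin{abstract}
\noindent
For $n\ge3$ we determine all $\SL(n)$-contravariant bivaluations which assign to a convex polytope and a star body a signed measure on the facet normals of the polytope, and which are measurable in the polytope and continuous in the star body. This yields a characterization of the $L_p$ dual curvature measures and of their Orlicz versions, without any locality assumption. In dimension three the classification contains an exceptional example, which has no continuous extension to convex bodies.
\end{abstract}

\section{Introduction}

A valuation on a family of sets is a function $\mu$ with values in an abelian group such that
\[
\mu(K\cup L)+\mu(K\cap L)=\mu(K)+\mu(L)
\]
as soon as all four sets belong to the family. A function of two sets which is a valuation in each of them is a bivaluation.

The basic measures of the Brunn-Minkowski theory are singled out by the valuation property and their symmetries. Schneider \cite{Sch75} characterized the area measures among locally determined valuations which are compatible with rigid motions. Haberl and Parapatits \cite{HP14} replaced rotations by linear maps and characterized the surface area measure and its $L_p$ versions.

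In the dual Brunn-Minkowski theory, the corresponding role is played by the dual curvature measures of Huang, Lutwak, Yang and Zhang \cite{HLYZ}. Lutwak, Yang and Zhang \cite{LYZ} placed them in a larger family. Let $\cK_o^n$ be the space of convex bodies with the origin in the interior, $\cP_o^n$ the subspace of polytopes, and $\cS_o^n$ the space of star bodies with positive continuous radial function. For $K\in\cK_o^n$, $Q\in\cS_o^n$ and $p,q\in\R$, the $L_p$ dual curvature measure of a Borel set $\eta\subseteq\sn$ is
\begin{equation}\label{eq:Cpq}
\tC_{p,q}(K,Q,\eta)=\frac1n\int_{\nu_K^{-1}(\eta)}\|x\|_Q^{q-n}\,(x\cdot\nu_K(x))^{1-p}\,d\cH^{n-1}(x).
\end{equation}
Here $\nu_K$ is the Gauss map of $\partial K$ and $\|\cdot\|_Q$ is the gauge of $Q$. If $Q$ is the unit ball, then $p=0$ gives the dual curvature measures, and $p=q=0$ gives, up to a factor, Aleksandrov's integral curvature of the polar body. For $q=n$ one obtains multiples of the $L_p$ surface area measures $S_p(K,\cdot)$. The Minkowski problems for these measures have been studied extensively; see \cite{BMZ} for recent work with a general body $Q$.

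It is shown in \cite{HLYZ,LYZ} that these measures are valuations. The question addressed here is the converse: are they determined by this property and their symmetries? We know of no such characterization in the literature. The closest results are \cite{HP14}, where there is no second body, and the recent characterization of the dual \emph{area} measures of star bodies by Ib\'a\~nez-Marcos, Ludwig, Tradacete and Villanueva \cite{ILTV}, which assumes local determination. Bivaluations were used by Ludwig \cite{Lud10} to characterize the Holmes-Thompson area.

Write $\cM$ for the space of finite signed Borel measures on $\sn$, with the weak topology. Following \cite{HP14}, we call a map $Z\colon\cK_o^n\times\cS_o^n\to\cM$ \emph{$\SL(n)$-contravariant of degree $p$} if
\[
\int_{\sn}\psi\,dZ(\phi K,\phi Q)=\int_{\sn}\psi\circ\phi^{-t}\,dZ(K,Q)
\]
for all $\phi\in\SL(n)$ and all continuous $\psi\colon\R^n\setminus\{0\}\to\R$ which are positively homogeneous of degree $p$. We call $Z$ \emph{absolutely continuous} if $Z(K,Q)$ is always absolutely continuous with respect to the surface area measure of $K$. For a polytope this says that $Z(K,Q)$ is concentrated on the facet normals.

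Denote by $\BVal_p(\cK_o^n)$ the vector space of absolutely continuous bivaluations $Z\colon\cK_o^n\times\cS_o^n\to\cM$ which are $\SL(n)$-contravariant of degree $p$ and continuous in each argument. Our first theorem answers the above question.

\begin{theorem}\label{th:Lp}
Let $n\ge3$ and $p,q\in\R$ with $q\ne n$. A map $Z$ belongs to $\BVal_p(\cK_o^n)$ and satisfies
\[
Z(sK,tQ)=s^{q-p}\,t^{n-q}\,Z(K,Q),\qquad s,t>0,
\]
if and only if there are $c_1,c_2\in\R$ such that
\[
Z(K,Q)=c_1\tC_{p,q}(K,Q,\cdot)+c_2\tC_{p,q}(K,-Q,\cdot)
\]
for all $K$ and $Q$. If $q>1$, it suffices to assume the homogeneity in $Q$.
\end{theorem}

For origin-symmetric $Q$ the two measures coincide. Note that the mass at a facet normal is allowed to depend on all of $K$ and all of $Q$. That it depends only on the facet, and on $Q$ in the directions of the facet and their opposites, is part of the conclusion.

For continuous $f\colon(0,\infty)\to\R$, define $\tC_{p,f}$ by replacing $\|x\|_Q^{q-n}$ in \eqref{eq:Cpq} with $f(\|x\|_Q)$. Measures of this kind occur in the dual Orlicz theory \cite{GHWXY,ZXY}. They appear when the two bodies may only be dilated together.

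\begin{theorem}\label{th:Orlicz}
Let $n\ge3$ and $p\in\R$. A map $Z$ belongs to $\BVal_p(\cK_o^n)$ and satisfies $Z(tK,tQ)=t^{n-p}Z(K,Q)$ for $t>0$ if and only if there are continuous $f_+,f_-\colon(0,\infty)\to\R$ such that
\[
Z(K,Q)=\tC_{p,f_+}(K,Q,\cdot)+\tC_{p,f_-}(K,-Q,\cdot)
\]
for all $K$ and $Q$.
\end{theorem}

Both results follow from a classification on polytopes which requires no homogeneity. Define $\BVal_p(\cP_o^n)$ as above, but with Borel measurability in place of continuity in the first argument. This space contains further examples. Let $\cG$ be the set of continuous $g\colon\R\to\R$ with
\[
\int_0^1 t^{-n}\max_{|s|\le t}|g(s)|\,dt<\infty,
\]
and for $g\in\cG$ and $\xi\ne0$ put
\[
\Gamma_g(Q,\xi)=\int_{\sn}\frac{g(\rho_Q(v)\,v\cdot\xi)}{|v\cdot\xi|^{n}}\,dv,
\qquad
I(Q,\xi)=\frac{V_{n-1}(Q\cap\xi^\perp)}{|\xi|}.
\]
Here $\rho_Q$ is the radial function. With the support function $h_K$, we obtain measures
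\begin{align*}
dG_{p,g}(K,Q,u)&=\Gamma_g\big(Q,u/h_K(u)\big)\,dS_p(K,u),\\
dI_p(K,Q,u)&=I\big(Q,u/h_K(u)\big)\,dS_p(K,u).
\end{align*}

Dimension three is special. Let $F$ be a facet of $P\in\cP_o^3$ with outer unit normal $u_F$, and let $a_1,\dots,a_k$ be its edge vectors, counterclockwise as seen from outside. Set
\[
\tau(F,Q)=\sum_{i=1}^k\big(\|a_i\|_Q-\|-a_i\|_Q\big),
\qquad
X_p(P,Q)=\sum_F h_P(u_F)^{-p}\,\tau(F,Q)\,\delta_{u_F}.
\]
Thus $\tau(F,Q)$ is the difference of the two oriented $Q$-perimeters of $F$. For $n\ge4$ we put $X_p=0$.

\begin{theorem}\label{th:main}
Let $n\ge3$ and $p\in\R$. A map $Z$ belongs to $\BVal_p(\cP_o^n)$ if and only if there are continuous $f_+,f_-\colon(0,\infty)\to\R$, a function $g\in\cG$ and $c_1,c_2\in\R$ such that
\begin{equation}\label{eq:main}
Z(P,Q)=\tC_{p,f_+}(P,Q,\cdot)+\tC_{p,f_-}(P,-Q,\cdot)+G_{p,g}(P,Q,\cdot)+c_1I_p(P,Q,\cdot)+c_2X_p(P,Q)
\end{equation}
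for all $P$ and $Q$. The space $\BVal_p(\cK_o^n)$ consists of the maps \eqref{eq:main} with $c_2=0$.
\end{theorem}

We record what this means for homogeneous maps. Write $g_\pm(t)=\max\{\pm t,0\}^{n-q}$.

\begin{theorem}\label{th:basis}
Let $n\ge3$ and $p,q\in\R$. The following maps form a basis of the space of all $Z\in\BVal_p(\cP_o^n)$ which are homogeneous of degree $n-q$ in $Q$.
\begin{itemize}
\item If $q\ne n$: $\tC_{p,q}(P,Q,\cdot)$ and $\tC_{p,q}(P,-Q,\cdot)$, together with $G_{p,g_+}$ and $G_{p,g_-}$ if $q<1$, with $I_p$ if $q=1$, and with $X_p$ if $(n,q)=(3,4)$.
\item If $q=n$: $S_p(P,\cdot)$ and $\tC_{p,\log}(P,Q,\cdot)-\tC_{p,\log}(P,-Q,\cdot)$.
\end{itemize}
\end{theorem}

Absolute continuity cannot be omitted in general. For $q<1$ and $p<q-n+1$, the measure with Lebesgue density
\[
u\mapsto\int_K|x\cdot u|^{q-p-n}\,dx\int_Q|y\cdot u|^{-q}\,dy
\]
has all other properties required in Theorem \ref{th:Lp}. The restriction $n\ge3$ is needed in Theorem \ref{th:main} as well. In the plane, a counterclockwise edge from $x$ to $x'$ with normal $u$ may be given the mass $h_P(u)^{-p}(f(\|x'\|_Q)-f(\|x\|_Q))$ for any continuous $f$.

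The proof converts the dependence on $Q$ into a Radon measure by means of the representation theorem of Tradacete and Villanueva \cite{TV}. We then classify simple equivariant valuations of the facet whose values are Radon measures. The planar case is the heart of the matter. There we represent an additive family as an integral over a group orbit, which is a measure valued counterpart of the solution of the sheared Cauchy equation by Haberl and Parapatits \cite[Section 3.2]{HP17}. As in that paper, this leads to a functional equation in one variable, and higher dimensions follow by induction. Related classifications for values in continuous functions are due to Li \cite{Li}.

\section{Notation and preliminary results}

Our general reference for convex bodies is \cite{Sch}, and for distributions it is \cite{Hor}. Convex bodies carry the Hausdorff metric, and star bodies carry the uniform metric on their radial functions. We extend $\rho_Q$ to $\R^n\setminus\{0\}$ by $\rho_Q(x)=1/\|x\|_Q$. The unit ball is $B^n$, the convex hull of $A$ and $A'$ is $[A,A']$, and $V$ is the volume in the space at hand. For $a,b\in\R^2$ we write $a\wedge b=\det(a,b)$.

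We use that measurable additive functions on $\R$ or $(0,\infty)$ are linear. Moreover, if $r\ne0$ and
\begin{equation}\label{eq:cauchy}
f(st)=f(s)+s^rf(t),\qquad s,t>0,
\end{equation}
then $f(s)=c(s^r-1)$ for some $c$. To see this, interchange $s$ and $t$. For $r=0$ the continuous solutions are the multiples of the logarithm.

Let $\cP^m$ be the space of convex polytopes in $\R^m$, and let $\SA(m)$ be the group of affine maps of $\R^m$ with determinant one. A valuation on $\cP^m$ is \emph{simple} if it vanishes on polytopes of dimension less than $m$. Valuations on polytopes satisfy the inclusion-exclusion principle \cite[Section 6.2]{Sch}. Hence a simple valuation respects every integer linear relation which holds almost everywhere between indicator functions of polytopes.

The following fact is classical.

\begin{lemma}\label{le:volume}
A measurable, simple, $\SA(m)$-invariant valuation on $\cP^m$ is a multiple of $V$.
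\end{lemma}
\begin{proof}
Its value on a simplex is a measurable function of the volume. Splitting a simplex along an edge shows that this function is additive.
\end{proof}

A \emph{Radon measure} on a locally compact space $X$ is a continuous linear functional on $C_c(X)$. It may be signed, and it has finite total variation on compact sets. We denote the push-forward under $\phi$ by $\phi_*$ and the push-forward under translation by $z$ by $T_z$. A map $F\mapsto\mu_F$ from $\cP^m$ to the Radon measures on $X$ is called \emph{admissible} if it is a simple valuation and $F\mapsto\mu_F(\psi)$ is Borel for each $\psi\in C_c(X)$. Restricting the values to an open or closed subset of $X$ preserves admissibility.

We need the following form of the representation theorem for valuations on star bodies.

\begin{theorem}[Tradacete and Villanueva \cite{TV}]\label{th:TV}
Let $z\colon\cS_o^n\to\R$ be a continuous valuation. There are a finite Borel measure $\nu$ on $\sn$ and a function $k\colon(0,\infty)\times\sn\to\R$ such that
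\[
z(Q)=z(B^n)+\int_{\sn}k(\rho_Q(v),v)\,d\nu(v)
\]
for all $Q$. Here $k(r,v)$ is continuous in $r$ and Borel in $v$, $k(1,\cdot)=0$, and $\sup_{r\in J}|k(r,\cdot)|$ is $\nu$-integrable for every compact $J\subset(0,\infty)$.
\end{theorem}

In \cite{TV} this is proved for valuations on non-negative continuous functions $f$ on $\sn$. Our version follows by applying it to the star bodies with radial functions $e^{f}$ and $e^{-f}$, and using $z(Q)=z(Q\cup B^n)+z(Q\cap B^n)-z(B^n)$.

For $\lambda>0$ we attach to $z$ the Radon measure $z^\lambda$ on $\R^n\setminus\{0\}$ given by
\begin{equation}\label{eq:zlambda}
z^\lambda(\psi)=\int_0^\infty\!\int_{\sn}\psi(rv)\,\big(k(\lambda r,v)-k(r,v)\big)\,d\nu(v)\,\frac{dr}r.
\end{equation}

\begin{lemma}\label{le:zlambda}
The measure $z^\lambda$ does not depend on the choice of $k$ and $\nu$. It is linear in $z$, and $(z\circ\phi^{-1})^\lambda=\phi_*z^\lambda$ for $\phi\in\SL(n)$. If $z(Q)$ is a Borel function of a parameter for each $Q$, then so is $z^\lambda(\psi)$.
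\end{lemma}
\begin{proof}
For $Q\in\cS_o^n$ consider the measure $dW_Q=\big(k(\lambda\rho_Q(v),v)-k(\rho_Q(v),v)\big)\,d\nu(v)$ on $\sn$. Let $\omega\subseteq\sn$ be open, let $f_j\ge0$ be continuous functions increasing to $\one_\omega$, and let $Q_j$ have radial function $\lambda^{f_j}\rho_Q$. Dominated convergence gives
\[
W_Q(\omega)=\lim_{j\to\infty}z(Q_j)-z(Q).
\]
So $W_Q$ is determined by $z$, and it depends on $z$ linearly and measurably. A substitution in \eqref{eq:zlambda} shows that, for every $Q$,
\[
z^\lambda(\psi)=\int_0^\infty\!\int_{\sn}\psi(r\rho_Q(v)v)\,dW_{rQ}(v)\,\frac{dr}r,
\]
where the inner integral is continuous in $r$. The last two formulas involve only rays and the boundary points of star bodies on them. Hence they commute with linear maps, and all assertions follow.
\end{proof}

We close this section by verifying that our examples have the stated properties.

\begin{lemma}\label{le:examples}
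The maps $\tC_{p,f}(K,\pm Q,\cdot)$, $G_{p,g}$ and $I_p$ belong to $\BVal_p(\cK_o^n)$. The map $X_p$ belongs to $\BVal_p(\cP_o^n)$.
\end{lemma}
\begin{proof}
Let $\Phi(x,\xi,Q)$ be one of $\frac1nf(\|\pm x\|_Q)$, $\Gamma_g(Q,\xi)$ and $I(Q,\xi)$. It is a valuation in $Q$, and $\Phi(\phi x,\phi^{-t}\xi,\phi Q)=\Phi(x,\xi,Q)$ for $\phi\in\SL(n)$. For $\Gamma_g$ this holds because the integrand is homogeneous of degree $-n$ in $v$. Moreover, $\Phi$ is jointly continuous. For $\Gamma_g$, rotate $\xi$ to a multiple of $e_n$ and use the condition $g\in\cG$ to dominate the integrand.

The corresponding map $Z$ is absolutely continuous by definition. For $\psi$ homogeneous of degree $p$, it satisfies
\begin{equation}\label{eq:radial}
\int\psi\,dZ(K,Q)=\int_{\sn}\psi(\xi)\,\Phi(x,\xi,Q)\,\rho_K(v)^n\,dv,
\qquad x=\rho_K(v)v,\quad \xi=\frac{\nu_K(x)}{x\cdot\nu_K(x)}.
\end{equation}
The integrand is homogeneous of degree $-n$ in $v$, which gives contravariance. If $K_j\to K$, then the pairs $(x,\xi)$ converge for almost every $v$, which gives continuity.

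Now let $K\cup L$ be convex. For almost every $v$, the pairs $(x,\xi)$ of $K\cup L$ and $K\cap L$ are those of $K$ and $L$ in some order. This is clear if $\rho_K(v)\ne\rho_L(v)$. Otherwise a supporting hyperplane of $K\cup L$ at $x$ supports all four bodies. Hence $Z$ is a valuation in $K$.

Finally, let $n=3$. The function $\tau$ is $\SL(3)$-invariant, a continuous valuation in $Q$, and a simple valuation in $F$ within each oriented plane. Let $P\cup P'$ be convex and fix $u$. If $h_P(u)\ne h_{P'}(u)$, then the faces of $P\cup P'$ and $P\cap P'$ in direction $u$ are those of $P$ and $P'$. Otherwise they are the union and the intersection of these faces. So $X_p$ is a bivaluation. It is measurable, since it is continuous on each of the countably many Borel sets of polytopes with a fixed combinatorial type.
\end{proof}

\section{Proof of the Main Results}

Our first goal is to prove the following two theorems on measure valued valuations. For a polygon $F$ with counterclockwise edge vectors $a_i$, let $\sigma_F$ be the Radon measure on $\R^2\setminus\{0\}$ defined by
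\[
\sigma_F(\psi)=\sum_i\int_{\R}\psi(ta_i)\,\frac{\sgn t}{t^2}\,dt.
\]
For $F\in\cP^m$ with $m\ge3$ we set $\sigma_F=0$.

\begin{theorem}\label{th:affine}
Let $m\ge2$ and let $\mu$ be an admissible map from $\cP^m$ to the Radon measures on $\R^m$. If $\mu_{\phi F}=\phi_*\mu_F$ for all $\phi\in\SA(m)$, then there are $c_1,c_2\in\R$ with
\[
d\mu_F=\big(c_1\one_F(x)+c_2V(F)\big)\,dx.
\]
\end{theorem}

\begin{theorem}\label{th:linear}
Let $m\ge2$ and let $\mu$ be an admissible map from $\cP^m$ to the Radon measures on $\R^m\setminus\{0\}$. If $\mu_{\phi F+z}=\phi_*\mu_F$ for all $\phi\in\SL(m)$ and $z\in\R^m$, then there are $c_1,c_2\in\R$ with
\[
d\mu_F=c_1V(F)\,dx+c_2\,d\sigma_F.
\]
\end{theorem}

\subsection{The $2$-dimensional case}

\subsubsection{A functional equation}

\begin{lemma}\label{le:equation}
Let $k$ be an even distribution on $\R\setminus\{0\}$ such that
\begin{equation}\label{eq:ABC}
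(B-C)\,k'(BC)+(C-A)\,k'(CA)+(A-B)\,k'(AB)=0
\end{equation}
on the quadrant $A,B>0$, where $C=-A-B$. Then $k(z)=k_0+k_1\log|z|+k_2z^{-2}$ with constants $k_0,k_1,k_2$.
\end{lemma}
\begin{proof}
Put $h(u)=k'(1/u)$ for $u>0$. The substitution $u=-1/(BC)$, $v=-1/(CA)$ is a diffeomorphism of the open quadrant, and $u+v=1/(AB)$. Since $k'$ is odd, dividing \eqref{eq:ABC} by $ABC$ gives
\begin{equation}\label{eq:h}
(u+2v)h(u)-(2u+v)h(v)+(v-u)h(u+v)=0.
\end{equation}
Applying $\partial_u\partial_v$ yields
\begin{equation}\label{eq:h2}
2h'(u)-2h'(v)+(v-u)h''(u+v)=0,
\end{equation}
and applying it once more yields $(v-u)h''''(u+v)=0$. So $h$ is a polynomial of degree at most three. The functions $u$ and $u^3$ solve \eqref{eq:h}. The coefficient of $u^2$ vanishes by \eqref{eq:h2}, and then the constant term vanishes by \eqref{eq:h}. Thus $k'$ is a linear combination of $z^{-1}$ and $z^{-3}$.
\end{proof}

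\subsubsection{Measures on the plane}

In this part, $\mu$ satisfies the assumptions of Theorem \ref{th:affine} with $m=2$. For $a,b\in\R^2$ write
\[
\mu\langle a,b\rangle=\sgn(a\wedge b)\,\mu_{[0,a]+[0,b]}.
\]

\begin{lemma}\label{le:Psi}
For all $a,b\in\R^2$ there is a unique distribution $\Psi(a,b)$ on $\R^2$ such that
\begin{equation}\label{eq:Psi}
\mu\langle sa,tb\rangle=\int_0^s\!\int_0^tT_{xa+yb}\Psi(a,b)\,dy\,dx,\qquad s,t\in\R.
\end{equation}
\end{lemma}
\begin{proof}
Let $M(s,t)=\mu\langle sa,tb\rangle$. Additivity and translation equivariance give
\begin{equation}\label{eq:M}
T_{xa+yb}M(s,t)=M(x+s,y+t)-M(x+s,y)-M(x,y+t)+M(x,y).
\end{equation}

We first show that $M$ is locally bounded. Let $C\subset\R^2$ be compact and let $U$ be a bounded open set containing $C+[0,a]+[0,b]$. The total variation $|M(x,y)|(U)$ is a finite Borel function of $(x,y)$. Hence it is bounded by some $N$ on a set $E\subseteq[0,1]^2$ of measure greater than $\frac9{10}$. For small $s$ and $t$, there is $(x,y)$ such that all four arguments on the right hand side of \eqref{eq:M} lie in $E$. Therefore $|M(s,t)|(C)\le4N$. Since $C$ is arbitrary, subdividing parallelograms shows that $|M(s,t)|(C)$ is bounded for $(s,t)$ in any bounded set.

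Now choose $\chi\in C_c^\infty(\R)$ with integral one. Apply $T_{-xa-yb}$ to \eqref{eq:M}, evaluate at a smooth test function $\psi$, and integrate against $\chi(x)\chi(y)$. After shifting the variables of integration in each of the four terms, $s$ and $t$ occur only in the arguments of $\chi$ and $\psi$. Hence $M$ is a smooth map with values in the distributions. Put $\Psi(a,b)=\partial_s\partial_tM(0,0)$. By \eqref{eq:M} we have $\partial_x\partial_yM(x,y)=T_{xa+yb}\Psi(a,b)$. Since $M$ vanishes on the coordinate axes, \eqref{eq:Psi} follows. Uniqueness is clear by differentiation.
\end{proof}

Uniqueness implies that
\begin{equation}\label{eq:Psisym}
\Psi(\lambda a,b)=\lambda\Psi(a,b),\qquad\Psi(b,a)=-\Psi(a,b),\qquad\Psi(\phi a,\phi b)=\phi_*\Psi(a,b)
\end{equation}
for $\lambda\in\R$ and $\phi\in\SL(2)$.

Let $F$ be a polygon with counterclockwise edges $[z_i,z_i+a_i]$. When $F$ is translated by $w$, its edges sweep out parallelograms, and
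\[
T_w\mu_F-\mu_F=\sum_iT_{z_i}\mu\langle w,a_i\rangle.
\]
Replacing $w$ by $\varepsilon w$ and differentiating at $\varepsilon=0$ gives
\begin{equation}\label{eq:sweep}
-\partial_w\mu_F=\sum_i\int_0^1T_{z_i+sa_i}\Psi(w,a_i)\,ds.
\end{equation}
Take $F=[0,\varepsilon b]+[0,\varepsilon c]$ with $b\wedge c>0$, divide by $\varepsilon^2$ and let $\varepsilon\to0$. We arrive at
\begin{equation}\label{eq:three}
\partial_w\Psi(b,c)+\partial_b\Psi(c,w)+\partial_c\Psi(w,b)=0.
\end{equation}

\begin{lemma}\label{le:offaxes}
The distribution $\psi=\Psi(e_1,e_2)$ is equal to a constant outside the coordinate axes.
\end{lemma}
\begin{proof}
By \eqref{eq:Psisym}, $\psi$ is invariant under $\diag(\lambda,1/\lambda)$ for $\lambda\ne0$ and under the rotation by a right angle. So outside the axes $\psi(x)=k(x_1x_2)$ for an even distribution $k$ on $\R\setminus\{0\}$. Using \eqref{eq:Psisym} again, for linearly independent $a,b$ we get
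\begin{equation}\label{eq:Psik}
\Psi(a,b)(x)=(a\wedge b)\,k\!\left(\frac{(a\wedge x)(b\wedge x)}{a\wedge b}\right)
\qquad\text{outside }\R a\cup\R b.
\end{equation}
Take $w=e_1$, $b=e_2$ and $c=-e_1-e_2$ in \eqref{eq:three}. With $A=w\wedge x$, $B=b\wedge x$ and $C=c\wedge x$, this is equation \eqref{eq:ABC}. Hence $k(z)=k_0+k_1\log|z|+k_2z^{-2}$.

Let $\square=[0,1]^2$. By \eqref{eq:Psi}, on $\{x_1>1,\ x_2>1\}$ the measure $\mu_\square$ has the density
\[
\frac{k_2}{x_1(x_1-1)x_2(x_2-1)}
\]
plus a function which is bounded near $(1,2)$. Since $\mu_\square$ is a Radon measure, $k_2=0$.

Next, let $F$ be a triangle. Choose non-empty open sets $\Omega$ of points and $W$ of vectors with the following properties. No $w\in W$ is parallel to an edge of $F$, and for $y\in\Omega$ and $z\in F$ the vector $y-z$ is parallel neither to an edge of $F$ nor to an element of $W$. On $\Omega$ we may insert \eqref{eq:Psik} into \eqref{eq:sweep}. The term $k_0$ and the term $k_1\log|w\wedge x|$ give integrals of exact forms over $\partial F$, which vanish. What remains is
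\[
-\partial_w\mu_F(y)=k_1\sum_i(w\wedge a_i)\log|a_i\wedge(y-z_i)|-k_1\sum_i(w\wedge a_i)\log|w\wedge a_i|.
\]
The left hand side and the first sum are linear in $w\in W$. The second derivative of the last sum in the direction $a_1$ equals
\[
-\frac{(a_1\wedge a_2)^2\,(w\wedge a_1)}{(w\wedge a_2)(w\wedge a_3)}\ne0.
\]
Therefore $k_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:affine} for $m=2$]
After subtracting a multiple of $V(F)\,dx$, we may assume by Lemma \ref{le:offaxes} that $\psi$ is supported on the axes. Then \eqref{eq:sweep} shows that $\partial_w\mu_\square$ is supported on the union of $\square+\R w$ and the four lines containing the edges of $\square$. Each point of the half-strip $\{x_1>1,\ 0<x_2<1\}$ lies outside $\square+\R w$ for an open set of vectors $w$. Hence $\mu_\square$ has constant density in this half-strip.

On $\{x_1>0\}$, the distribution $\psi$ is locally a finite sum of terms $g_j(x_1)\delta^{(j)}(x_2)$. Invariance under $\diag(\lambda,1/\lambda)$ shows that finitely many terms suffice globally and that $g_j(x_1)=d_jx_1^{-j-1}$ with constants $d_j$. On $\{x_1>1\}$ we thus obtain
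\[
\mu_\square=\sum_jd_j\int_0^1(x_1-s)^{-j-1}\,ds\ \,\partial_2^{\,j}\one_{[0,1]}(x_2).
\]
As this is a measure, $d_j=0$ for $j\ge2$. The term with $j=1$ has infinite mass on the line $x_2=0$ near $(1,0)$ unless $d_1=0$. The term with $j=0$ is not constant in the half-strip unless $d_0=0$.

By rotation invariance, $\psi$ is therefore supported at the origin. Invariance under the diagonal matrices gives $\psi=\sum_jd_j'(\partial_1\partial_2)^j\delta$, and the rotation excludes odd $j$. Since $\mu_\square=\sum_jd_j'(\partial_1\partial_2)^j\one_\square$ is a measure, only $j=0$ occurs.

After subtracting $d_0'\one_F\,dx$, we have $\Psi=0$. By \eqref{eq:sweep}, each $\mu_F$ then has a constant density. This density is a multiple of $V(F)$ by Lemma \ref{le:volume}.
\end{proof}

\subsubsection{Measures on the punctured plane}

\begin{proof}[Proof of Theorem \ref{th:linear} for $m=2$]
Parallelograms of equal area are equidecomposable by translations \cite{HG}. So the measure attached to a parallelogram is $\SL(2)$-invariant, and hence a multiple of Lebesgue measure. The factor is a measurable additive function of the area. After subtracting $c_1V(F)\,dx$, we may assume that $\mu$ vanishes on parallelograms.

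As in the work of Hadwiger and Glur \cite{HG}, $\mu$ is then a sum over edges. Fix a basis $b_1,b_2$ of $\R^2$. For $a=sb_1+tb_2$, let $\gamma(a)$ be the value of $\mu$ on the triangle with consecutive edge vectors $a,-tb_2,-sb_1$, taken with the sign of its orientation. If $F$ has counterclockwise edge vectors $a_i$, then $F$ differs from the signed sum of the corresponding triangles by a signed sum of parallelograms. Hence
\begin{equation}\label{eq:edges}
\mu_F=\sum_i\gamma(a_i).
\end{equation}
A triangle and its reflection in the midpoint of an edge form a parallelogram, so $\gamma$ is odd. It is also additive and measurable on each ray. Thus $\gamma(\lambda a)=\lambda\gamma(a)$ for $\lambda\in\R$, and $\mu$ is homogeneous of degree one.

Up to translation, every triangle has the form $\lambda\phi\Delta_0$ with $\lambda>0$, $\phi\in\SL(2)$ and a fixed triangle $\Delta_0$. Its measure is $\lambda\phi_*\mu_{\Delta_0}$. Therefore $\gamma$ is smooth, as a map into the distributions, outside $\R b_1\cup\R b_2$. By \eqref{eq:edges}, the maps $\gamma$ for two different bases differ by a linear map. It follows that $\gamma$ is smooth on $\R^2\setminus\{0\}$ and that its second derivative does not depend on the basis. By homogeneity,
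\[
d^2\gamma(a)[v,v]=(a\wedge v)^2\,\omega(a)
\]
with distributions $\omega(a)$ satisfying $\omega(\phi a)=\phi_*\omega(a)$ for $\phi\in\SL(2)$ and $\omega(\lambda a)=\lambda^{-3}\omega(a)$ for $\lambda\ne0$.

In particular, $\omega(e_1)$ is invariant under the shears fixing $e_1$. Outside $\R e_1$ it thus depends on $x_2$ only, and the diagonal matrices show that it is a multiple of $x_2^{-3}$. So there is $d\in\R$ with $\omega(a)=d\,(a\wedge x)^{-3}$ outside $\R a$, for all $a\ne0$.

Let $\Delta$ be the triangle with edge vectors $(1,1)$, $(-1,1)$ and $(0,-2)$. Then
\[
\mu_\Delta=\gamma(1,1)+\gamma(-1,1)-2\gamma(0,1)=\int_{-1}^1(1-|s|)\,\omega(s,1)\,ds.
\]
On the double sector $\{|x_1|>|x_2|\}$, this has the density
\[
\frac{d}{x_1(x_2^2-x_1^2)}.
\]
Local finiteness of $\mu_\Delta$ forces $d=0$. The three lines spanned by the edge vectors of $\Delta$ determine three open double sectors, and we have just seen that $\mu_\Delta$ vanishes on one of them. The element of $\SL(2)$ which permutes the edge vectors cyclically also permutes these sectors cyclically. So $\mu_\Delta$ is concentrated on the three lines, and by equivariance the same holds for every triangle.

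Now let $\Delta$ be any triangle, with counterclockwise edge vectors $a_1,a_2,a_3$, and choose $b_1,b_2$ not parallel to any of them. Since $\gamma(a_i)$ is concentrated on $\R a_i\cup\R b_1\cup\R b_2$, the restrictions of $\mu_\Delta$ and $\gamma(a_1)$ to $\R a_1$ agree. This restriction therefore depends on $a_1$ only, and we denote it by $\sigma(a_1)$. We have $\mu_\Delta=\sum_i\sigma(a_i)$, as well as $\sigma(\phi a)=\phi_*\sigma(a)$ and $\sigma(\lambda a)=\lambda\sigma(a)$ for $\lambda\ne0$. Taking $\phi$ with $\phi a=\lambda a$, we see that the dilation by $\lambda$ multiplies $\sigma(a)$ by $\lambda$. Hence $\sigma(a)$ is the image of $c_2\sgn(t)\,t^{-2}\,dt$ under $t\mapsto ta$, where $c_2$ does not depend on $a$. So $\mu_F=c_2\sigma_F$ for triangles, and thus for all polygons.
\end{proof}

\subsection{The $n$-dimensional case}

\begin{proof}[Proof of Theorem \ref{th:affine} for $m\ge3$]
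Assume that the theorem holds in dimension $m-1$, and write $x=(x',x_m)$. Integrate $\mu_{B\times[0,1]}$, $B\in\cP^{m-1}$, against a test function in $x_m$. The induction hypothesis applies to the resulting measures on $\R^{m-1}$. Hence there are Radon measures $\alpha,\beta$ on $\R$ with
\[
\mu_{B\times[0,1]}=(\one_B\,dx')\otimes\alpha+(V(B)\,dx')\otimes\beta
\]
for all $B$.

The measure attached to the unit cube is invariant under the rotation $(x_1,x_m)\mapsto(1-x_m,x_1)$ which fixes the other coordinates. Looking at the region $x_2\notin[0,1]$, we find that $dx_1\otimes\beta$ is invariant under this rotation. So $\beta$ is a multiple of Lebesgue measure. Then $(\one_{[0,1]}\,dx_1)\otimes\alpha$ is invariant as well, and $\alpha$ is a multiple of $\one_{[0,1]}\,dx_m$.

Every prism is an $\SA(m)$-image of some $B\times[0,1]$. After subtracting a map of the desired form, we may thus assume that $\mu$ vanishes on prisms. For all $F$ and $w$, the function $\one_{F+w}-\one_F$ is almost everywhere a signed sum of indicator functions of the prisms swept out by the facets of $F$. Therefore $T_w\mu_F=\mu_F$. So $\mu_F$ has constant density, and Lemma \ref{le:volume} completes the proof.
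\end{proof}

Let $H=\{x\in\R^n:x_n=1\}$. We identify $y\in\R^{n-1}$ with $(y,1)\in H$, and $\R^{n-1}$ with $e_n^\perp$. The group $G_n=\{\phi\in\SL(n):\phi H=H\}$ acts on $H$ as $\SA(n-1)$.

\begin{lemma}\label{le:core}
Let $n\ge3$ and assume that Theorem \ref{th:linear} holds for $m=n-1$. Let $\mu$ be an admissible map from the polytopes in $H$ to the Radon measures on $\R^n\setminus\{0\}$, with $\mu_{\phi F}=\phi_*\mu_F$ for $\phi\in G_n$. Then there are Radon measures $\alpha,\beta$ on $\R\setminus\{0\}$ and $c_1,c_2\in\R$ such that the following holds for all $F$.
\begin{itemize}
\item On $\{x_n\ne0\}$, in the coordinates $x=(sy,s)$, we have $\mu_F=(\one_F\,dy)\otimes\alpha+(V(F)\,dy)\otimes\beta$.
\item On $e_n^\perp\setminus\{0\}$ we have $d\mu_F=c_1V(F)\,dx'+c_2\,d\sigma_F$.
\end{itemize}
\end{lemma}
\begin{proof}
The group $G_n$ fixes $s$ and acts on $y$ as $\SA(n-1)$. So the first assertion follows by integrating against test functions in $s$ and applying Theorem \ref{th:affine}. The elements of $G_n$ which translate $H$ act trivially on $e_n^\perp$. Hence Theorem \ref{th:linear} gives the second assertion.
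\end{proof}

\begin{proof}[Proof of Theorem \ref{th:linear} for $m\ge3$]
Assume that the theorem holds in dimension $m-1$. Lemma \ref{le:core} with $n=m$ applies to the map $B\mapsto\mu_{[0,B]}$ on polytopes $B\subset\{x_m=1\}$. Let $\alpha,\beta,c_1,c_2$ be its data.

Fix an $(m-1)$-simplex $B$ and put $\Delta=[0,B]$. Let $u_0,\dots,u_m$ be the linear parts of the barycentric coordinates of $\Delta$, where $u_0=-x_m$ belongs to the vertex $0$. Their sum is zero. Let $C_i$ be the open double cone on which the forms $u_j$, $j\ne i$, are all positive or all negative. By Lemma \ref{le:core}, $\mu_\Delta$ is the sum of three measures:
\begin{itemize}
\item the term involving $\alpha$, which is concentrated on $C_0$;
\item the pull-back $u_0^*\tilde\beta$ to $\{u_0\ne0\}$ of a distribution $\tilde\beta$ on $\R\setminus\{0\}$;
\item a measure concentrated on $\ker u_0$.
\end{itemize}
Even permutations of the vertices of $\Delta$ are induced by elements of $\SA(m)$. So the same description holds with any index $i$ in place of $0$, and with the same $\tilde\beta$.

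Let $\Omega$ be the open set on which no $u_i$ vanishes, at least two of them are positive, and at least two are negative. It meets none of the $C_i$, so $u_0^*\tilde\beta=u_1^*\tilde\beta$ on $\Omega$. The kernels of $u_0$ and $u_1$ span $\R^m$, and hence this distribution is locally constant. Since $m\ge3$, we have $u_0(\Omega)=\R\setminus\{0\}$, and $\Omega$ contains points with $u_0>0>u_1$. Therefore $\tilde\beta$ is a constant $d$.

The cone $C_0$ meets neither $C_1$ nor $\ker u_1$. The description with index $1$ thus gives $d\mu_\Delta=d\,dx$ on $C_0$, which means that $\alpha=0$. Consequently, $\mu_\Delta-d\,dx$ is concentrated on $\ker u_i$ for every $i$, and so it vanishes. This shows that $c_1=0$ and that the term $c_2\sigma$ is absent.

It follows that $d\mu_F=cV(F)\,dx$, with a fixed $c$, for all pyramids $F=[0,B]$. Every simplex is an $\SA(m)$-image of such a pyramid, and the theorem follows.
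\end{proof}

In particular, the conclusion of Lemma \ref{le:core} holds for all $n\ge3$.

\subsection{The main results}

\subsubsection{Reduction to a single facet}

Let $n\ge3$ and $Z\in\BVal_p(\cP_o^n)$. Put $D=[-\frac12,\frac12]^n$. For a polytope $F\subset H$ and $Q\in\cS_o^n$ define
\[
w(F,Q)=Z([F,D],Q)(\{e_n\}).
\]

\begin{lemma}\label{le:facet}
The function $w$ is a measurable simple valuation in $F$ and a continuous valuation in $Q$. If $F$ is a facet of $P\in\cP_o^n$ with outer unit normal $u$, and $\phi\in\SL(n)$ maps $F$ into $H$, then
\begin{equation}\label{eq:facet}
Z(P,Q)(\{u\})=h_P(u)^{-p}\,w(\phi F,\phi Q).
\end{equation}
In particular, $w(\phi F,\phi Q)=w(F,Q)$ for $F\subset H$ and $\phi\in G_n$.
\end{lemma}
\begin{proof}
Fix $Q$ and write $\zeta(P)=Z(P,Q)(\{e_n\})$. This valuation vanishes unless $e_n$ is a facet normal of $P$. We claim that $\zeta(P)=\zeta(P')$ if $P$ and $P'$ have the same face $F\subset H$ in direction $e_n$. Passing to $P\cap P'$, we may assume $P'\subset P$. By induction we may further assume that $P'=P\cap S$ for a closed half-space $S$ with $\partial S\ne H$.

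Let $R$ be the closure of $P\setminus S$, and let $D'\subset\operatorname{int}P'$ be a small cube centered at the origin. If $R$ meets $H$, put $P''=[R,D']$. Otherwise choose a point $z\in\operatorname{int}P'$ which lies strictly higher than $R\cup D'$, and put $P''=[R\cup\{z\},D']$. In both cases $P=P'\cup P''$. The face of $P''$ and of $P'\cap P''$ in direction $e_n$ is $F\cap\partial S$ in the first case and $\{z\}$ in the second. It is not a facet. The claim now follows from the valuation property.

Contravariance gives $Z(\phi P,\phi Q)(\{e_n\})=h_P(u)^pZ(P,Q)(\{u\})$, since $\phi^{-t}u=h_P(u)e_n$. Together with the claim, this proves \eqref{eq:facet}.

If $F_1\cup F_2$ is convex, then $[F_1,D]\cup[F_2,D]=[F_1\cup F_2,D]$, and the face of $[F_1,D]\cap[F_2,D]$ in direction $e_n$ is $F_1\cap F_2$. So $w$ is a valuation in $F$. It is simple by absolute continuity. It is measurable because the mass of a point is a limit of integrals of continuous functions. Finally, for fixed $F$ all measures $Z([F,D],Q)$ are concentrated on the same finite set. Hence $w(F,\cdot)$ is continuous.
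\end{proof}

\begin{lemma}\label{le:w}
There are continuous $f_\pm\colon(0,\infty)\to\R$, a function $g\in\cG$ and $c_1,c_2\in\R$ such that
\begin{equation}\label{eq:w}
w(F,Q)=\int_F\big(f_+(\|x\|_Q)+f_-(\|-x\|_Q)\big)\,dx+V(F)\big(\Gamma_g(Q,e_n)+c_1I(Q,e_n)\big)+c_2\tau(F,Q),
\end{equation}
where $c_2=0$ if $n\ge4$. These data are unique, except that a constant may be added to $f_+$ and subtracted from $f_-$.
\end{lemma}
\begin{proof}
For $\lambda>0$, Lemmas \ref{le:zlambda} and \ref{le:facet} show that $F\mapsto w(F,\cdot)^\lambda$ satisfies the assumptions of Lemma \ref{le:core}. Denote its data by $\alpha_\lambda,\beta_\lambda,c_{1,\lambda},c_{2,\lambda}$. For given $F$, let $k$ and $\nu$ represent $w(F,\cdot)$ as in Theorem \ref{th:TV}. We determine $k\,d\nu$ on the two open hemispheres and on the equator.

Parametrize the hemisphere $\{v_n>0\}$ by $(y,1)=v/v_n$, so that $dy=v_n^{-n}\,dv$. In the coordinates $(y,s)$ with $s>0$, the first part of Lemma \ref{le:core} reads
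\[
\big(k(\lambda s/v_n,v)-k(s/v_n,v)\big)\,d\nu(v)\,\frac{ds}s=(\one_F\,dy)\otimes\alpha_\lambda+(V(F)\,dy)\otimes\beta_\lambda.
\]
Integrate against a test function in $y$. The left hand side then has a continuous density with respect to $ds/s$. Using test functions supported outside and inside $F$, we see that the same is true for $\beta_\lambda$ and $\alpha_\lambda$. Let $g(\lambda)$ and $f(\lambda)$ be the values of these two densities at $s=1$. They do not depend on $F$, and
\[
\big(k(\lambda/v_n,v)-k(1/v_n,v)\big)\,d\nu(v)=\big(f(\lambda)\one_F(y)+g(\lambda)V(F)\big)\,dy.
\]
By dominated convergence, $f$ and $g$ are continuous.

Consider the densities of both sides with respect to the sum of $\nu$ and $dv$. Outside one null set they agree for all rational $\lambda$, and by continuity for all $\lambda$. So we may let $\lambda$ depend on $v$. This gives, for all $r>0$ simultaneously,
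\begin{equation}\label{eq:upper}
k(r,v)\,d\nu(v)=\Big(\big(f(rv_n)-f(v_n)\big)\one_F(y)+\big(g(rv_n)-g(v_n)\big)V(F)\Big)\,v_n^{-n}\,dv.
\end{equation}

Near the equator the term $\one_F$ vanishes. The integrability statement in Theorem \ref{th:TV} therefore implies
\[
\int_0^1t^{-n}\max_{1/2\le r\le2}|g(rt)-g(t)|\,dt<\infty.
\]
If $o_j$ is the oscillation of $g$ on $[2^{-j-1},2^{-j}]$, this shows that $\sum_{j\ge0}2^{j(n-1)}o_j<\infty$. Hence $g$ has a limit at $0$. Adding a constant to $g$ does not affect \eqref{eq:upper}, so we may assume that this limit is zero. Then $|g|\le\sum_{i\ge j}o_i$ on $(0,2^{-j}]$, and
\[
\sum_{j\ge0}2^{j(n-1)}\sum_{i\ge j}o_i\le2\sum_{i\ge0}2^{i(n-1)}o_i<\infty.
\]
The hemisphere $\{v_n<0\}$ is treated in the same way. It defines $f$ and $g$ on $(-\infty,0)$, and altogether $g\in\cG$. Put $f_\pm(t)=f(\pm1/t)$.

On the equator, write the second part of Lemma \ref{le:core} in polar coordinates. By continuity in $r$, for all $r,\lambda>0$ we obtain
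\[
\big(k(\lambda r,v)-k(r,v)\big)\,d\nu(v)=c_{1,\lambda}\,r^{n-1}V(F)\,dv+c_{2,\lambda}\,r^{-1}\,d\theta_F(v).
\]
Here $dv$ is Lebesgue measure on the equator, $\theta_F=\sum_i|a_i|(\delta_{a_i/|a_i|}-\delta_{-a_i/|a_i|})$ if $n=3$, and the last term is absent if $n\ge4$. Comparing with the case $r=1$, we see that $c_{1,\lambda}$ and $c_{2,\lambda}$ satisfy \eqref{eq:cauchy} with the exponents $n-1$ and $-1$. So they are multiples of $\lambda^{n-1}-1$ and $\lambda^{-1}-1$, respectively. Up to a term independent of $Q$, the equator therefore contributes $c_1V(F)I(Q,e_n)+c_2\tau(F,Q)$ to $w(F,Q)$, for suitable constants $c_1,c_2$.

Adding the three contributions, we find that the difference of the two sides of \eqref{eq:w} does not depend on $Q$. This difference is a measurable, simple, $\SA(n-1)$-invariant valuation in $F$. By Lemma \ref{le:volume} it can be absorbed into $f_+$.

For uniqueness, suppose that the right hand side of \eqref{eq:w} vanishes identically. Vary $Q$ in directions outside $e_n^\perp$ and outside the double cone over $F$. This shows that $g$ is constant on each open half-line, and so $g=0$. Varying $Q$ inside the two halves of the double cone shows that $f_+$ and $f_-$ are constant. Since $\tau$ vanishes on parallelograms, we then get $c_1=0$ and $f_++f_-=0$, and finally $c_2=0$.
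\end{proof}

\subsubsection{The classification}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{le:examples}, the maps \eqref{eq:main} have the required properties. Conversely, let $Z\in\BVal_p(\cP_o^n)$ and take the data from Lemma \ref{le:w}. The right hand side of \eqref{eq:main}, formed with $nf_\pm$, $g$, $c_1$ and $c_2$, has the same function $w$ as $Z$. By \eqref{eq:facet} and absolute continuity, it is equal to $Z$.

Now let $Z\in\BVal_p(\cK_o^n)$. Its restriction to polytopes has the form \eqref{eq:main}. Since polytopes are dense, it only remains to show that $c_2=0$ if $n=3$.

Choose a triangle $\Delta\subset H$ and $Q\in\cS_o^3$ with $\tau(\Delta,Q)\ne0$. Three families of parallel lines cut $\Delta$ into $j^2$ translates of $\pm\Delta/j$. Take a concave piecewise linear function whose domains of linearity are these triangles, and lift $\Delta$ by $\varepsilon_j$ times this function. Let $P_j$ be the convex hull of the lifted triangles and $D$. If the $\varepsilon_j>0$ are sufficiently small, then $P_j\to[\Delta,D]$, the lifted triangles are facets of $P_j$, and the total variation of $X_p(P_j,Q)$ is at least $\frac j2|\tau(\Delta,Q)|$.

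Weakly convergent sequences of measures are bounded in total variation. Both $Z(P_j,Q)$ and the first four terms in \eqref{eq:main} converge weakly. Hence $c_2=0$.
\end{proof}

The remaining theorems follow by comparing data. Suppose that $Z$ is given by \eqref{eq:main} with data $(f_\pm,g,c_1,c_2)$. Then
\begin{align}
Z(P,tQ)\quad&\text{has the data}\quad\big(f_\pm(\cdot/t),\ g(t\,\cdot),\ t^{n-1}c_1,\ t^{-1}c_2\big),\label{eq:scaleQ}\\
t^{p-n}Z(tP,tQ)\quad&\text{has the data}\quad\big(f_\pm,\ t^ng,\ t^nc_1,\ t^{-n}c_2\big).\label{eq:scaleboth}
\end{align}

\begin{proof}[Proof of Theorem \ref{th:Orlicz}]
By \eqref{eq:scaleboth} and the uniqueness in Lemma \ref{le:w}, the assumed homogeneity is equivalent to the vanishing of the last three terms in \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:basis}]
Let $Z$ be homogeneous of degree $n-q$ in $Q$. By \eqref{eq:scaleQ} and uniqueness, $c_1=0$ unless $q=1$, and the term $X_p$ occurs only if $(n,q)=(3,4)$. Moreover, $g$ is positively homogeneous of degree $n-q$. A non-zero function of this kind belongs to $\cG$ precisely if $q<1$, and then it is a linear combination of $g_+$ and $g_-$.

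Finally, $f_\pm(st)=s^{q-n}f_\pm(t)\pm d(s)$ for some function $d$. So $f_\pm-f_\pm(1)$ satisfy \eqref{eq:cauchy} with $r=q-n$. If $q\ne n$, we get $f_\pm(t)=a_\pm t^{q-n}+b_\pm$ with $b_++b_-=0$, and the constants $b_\pm$ may be dropped. If $q=n$, we get $f_\pm(t)=\pm a\log t+b_\pm$.

Hence the listed maps span the space. They have the required homogeneity, and they are linearly independent by the uniqueness in Lemma \ref{le:w}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Lp}]
The maps $\tC_{p,q}(K,\pm Q,\cdot)$ have the stated properties by Lemma \ref{le:examples} and \eqref{eq:Cpq}. Conversely, let $Z\in\BVal_p(\cK_o^n)$ be homogeneous of degree $n-q\ne0$ in $Q$. By Theorems \ref{th:main} and \ref{th:basis}, $Z$ is a linear combination of $\tC_{p,q}(K,\pm Q,\cdot)$, of $G_{p,g_\pm}$ if $q<1$, and of $I_p$ if $q=1$. This settles the case $q>1$. If $Z$ is also homogeneous of degree $q-p$ in $K$, then Theorem \ref{th:Orlicz} applies and excludes the additional terms.
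\end{proof}

\end{document}
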